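\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[sort&compress,numbers]{natbib}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SRB}{\Omega_{\mathrm{SRB}}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Long-time behavior of nonlinear stochastic reaction networks:
Lyapunov exponents, entropy, and SRB measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The long-time behavior of stochastic linear reaction networks has recently been classified through the spectrum of their constant Jacobian [arXiv:2610.11443]. For a nonlinear network, the counterpart of this spectrum is the set of Lyapunov exponents along a stochastic trajectory, and noise can make these positive even when the rate equation is not chaotic. We prove a large-volume bound on these exponents that holds for every mass-action network, with no hyperbolicity or genericity assumption. Suppose that the concentrations stay in a compact set of positive states for a time much longer than $\log V$, where $V$ is the volume. Then the sum of the positive exponents is asymptotically at most the \emph{rounded entropy} of the limiting occupation measure. This quantity is obtained by rounding the entropy of each ergodic component down to a sum of its positive Lyapunov exponents. For networks of rank at most three, which include all three-species networks, only Sinai-Ruelle-Bowen (SRB) components contribute. Hence, if a positive exponent survives the large-volume limit in such a network, then the rate equation has an SRB measure, and SRB measures describe the stochastic system for a positive fraction of time. The same bounds are proved for stationary distributions. Examples show that the bound is attained and that the conclusion for rank three fails in rank five.
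\end{abstract}

\section{Introduction}
A stochastic reaction network describes the molecule counts of a well-mixed chemical system by a continuous-time Markov chain on a lattice \cite{AK}. As the volume $V$ grows, the concentrations follow the deterministic rate equation on bounded time intervals \cite{Kurtz}. Over long times the link between the two descriptions is much weaker. Large-volume limits of stationary and quasi-stationary distributions are invariant measures of the rate equation \cite{Benaim,FS}, but a chaotic equation has a great many invariant measures. Positive recurrence, which has just been established for weakly reversible networks \cite{CC,Peng}, does not say which of them describe the stochastic system.

For linear networks, Wu, Kang, and Jia \cite{WKJ} classified the long-time behavior according to the leading eigenvalue of the Jacobian of the rate equation, and they proposed extending their spectral approach to nonlinear networks. In the nonlinear case the Jacobian depends on the state, and its eigenvalues are replaced by the Lyapunov exponents obtained by integrating it along the stochastic trajectory. What these exponents say about the rate equation is an old question. Fox and Keizer \cite{FK} argued that chaos amplifies molecular fluctuations until the macroscopic description breaks down. Geysermans and Nicolis \cite{GN} found in simulations that the attractor and its statistics survive. It was also observed that a noisy system can have a positive exponent without any deterministic chaos \cite{VN,Dennis}. More recently, Matsumoto and Sasa \cite{MS} studied how the entropy of a chaotic rate equation emerges from the master equation.

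The closest rigorous results come from smooth dynamics. Kifer \cite{Kifer} and Young \cite{Young} showed that suitable small random perturbations of a uniformly hyperbolic attractor select its SRB measure. Cowieson and Young \cite{CY} used Yomdin's theory \cite{Yomdin87} to bound the entropy of zero-noise limits of smooth random diffeomorphisms from below. For Lebesgue-typical deterministic orbits, Burguet \cite{Burguet20} proved an analogous entropy bound. Burguet \cite{Burguet24} and Buzzi, Crovisier, and Sarig \cite{BCS} showed that positive exponents on a set of positive area produce SRB measures for $C^\infty$ surface diffeomorphisms, and Ben Ovadia and Burguet \cite{BOB} developed a higher-dimensional version. These results do not apply to a reaction network, which lives on a lattice and is not a composition of smooth random maps. Approximating the network by a diffusion does not settle the matter, because Lyapunov exponents are discontinuous under perturbation.

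In this paper we prove that, for every mass-action network whose concentrations stay bounded and bounded away from zero, the sum of the positive stochastic exponents is asymptotically at most the rounded entropy of the limiting occupation measure. This is stronger than a bound by the entropy itself. An ergodic component that is not SRB loses at least its smallest positive exponent, so it contributes nothing if it has only one. For three species we deduce, with equilibria allowed and without any hyperbolicity, that chaos can persist at large volume only through SRB measures of the rate equation.

The proof has two parts. We first couple the lattice process to smooth random maps whose derivatives grow almost as fast as the Jacobian products along the actual trajectory. We then follow a small cube under these maps, using Yomdin charts as in \cite{CY,Burguet20}. The distinction between pieces that stay thick and pieces that degenerate goes back to \cite{Burguet24,BCS,BOB}. Here it is implemented by keeping the derivative of the current chart as a state variable, whose limiting range selects the exponents that contribute.

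Section~\ref{sec:model} sets up the model and defines the rounded entropy. Section~\ref{sec:main} states the results and gives examples. Sections~\ref{sec:proof} and~\ref{sec:stat} contain the two remaining proofs, and Section~\ref{sec:conclusion} discusses what is left open.

\section{Model}\label{sec:model}
Vectors carry the Euclidean norm and linear maps the operator norm. For a linear map $\Gamma$ on $\R^d$ with singular values $s_1\ge\dots\ge s_d$, put
\[
|\Gamma|_\wedge=\prod_{i=1}^d\max\{1,s_i\}=\max_{0\le k\le d}\|\wedge^k\Gamma\|.
\]
This quantity is submultiplicative, and it is at least $\max\{1,\|\Gamma\|\}$.

\subsection{Mass-action reaction networks}
A network has species $S_1,\dots,S_N$ and finitely many reactions $y_r\to y_r'$, where $y_r,y_r'\in\mathbb N^N$, with rate constants $\kappa_r>0$. The order $\sum_iy_{ri}$ of a reaction is arbitrary.

\begin{definition}
The reaction vectors $w_r=y_r'-y_r$ span the \emph{stoichiometric subspace} $\cP$. Its dimension $d\ge1$ is the \emph{rank} of the network. The sets $(x+\cP)\cap\R^N_{\ge0}$ are the \emph{compatibility classes}.
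\end{definition}

We fix an orthonormal basis $e_1,\dots,e_d$ of $\cP$ and use it to identify $\cP$ with $\R^d$.

\subsection{Stochastic and deterministic dynamics}
At volume $V$, let $X_t=X_t^V$ be the vector of molecule counts divided by $V$. It jumps from $x$ to $x+w_r/V$ at rate $Va_r^V(x)$, where
\[
a_r^V(x)=\kappa_r\prod_{i=1}^N\prod_{l=0}^{y_{ri}-1}(x_i-l/V).
\]
We write $Q$ for its generator. As $V\to\infty$, the functions $a_r^V$ converge to $a_r(x)=\kappa_r\prod_ix_i^{y_{ri}}$. The rate equation is
\begin{equation}\label{eq:rate}
\dot z=F(z),\qquad F=\sum_ra_rw_r,
\end{equation}
and $\varphi_t$ denotes its flow. Both dynamics preserve compatibility classes. Determinants, singular values, and Lyapunov exponents of Jacobians always refer to their restrictions to $\cP$.

\subsection{Long-time behavior of the deterministic dynamics}
By an \emph{invariant measure} we mean a probability measure that is preserved by $\varphi_t$ and has compact support in $\R^N_{>0}$. An ergodic invariant measure $\nu$ is carried by one compatibility class. It has Lyapunov exponents $\chi_1\ge\dots\ge\chi_d$, listed with multiplicity, and we put $\Lambda(\nu)=\sum_i\max\{\chi_i,0\}$. We write $h(\nu)$ for the Kolmogorov-Sinai entropy of $\varphi_1$ with respect to $\nu$. The measure $\nu$ is an \emph{SRB measure} if $\chi_1>0$ and its conditional measures on unstable manifolds are absolutely continuous. The following facts are classical \cite{Ruelle,LS,LY,PS}.

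\begin{proposition}\label{prop:det}
Let $\nu$ be an ergodic invariant measure.
\begin{itemize}
\item[(i)] $h(\nu)\le\Lambda(\nu)$, and $\nu$ is an SRB measure if and only if $h(\nu)=\Lambda(\nu)>0$.
\item[(ii)] If $\nu$ is an SRB measure and zero is a simple exponent, then $\nu$ is \emph{physical}: the initial conditions whose time averages converge to $\nu$ have positive volume in its compatibility class.
\end{itemize}
\end{proposition}

\begin{definition}\label{def:round}
The \emph{rounded entropy} of an ergodic invariant measure $\nu$ is
\[
h^*(\nu)=\max\Big\{\sum_{i\in J}\chi_i:\ J\subseteq\{i:\chi_i>0\},\ \sum_{i\in J}\chi_i\le h(\nu)\Big\},
\]
where $J$ may be empty.
\end{definition}

If the time averages of the orbit of $x$ converge to an ergodic invariant measure $\nu_x$, we write $h(x)$, $\Lambda(x)$, $h^*(x)$ for $h(\nu_x)$, $\Lambda(\nu_x)$, $h^*(\nu_x)$. These Borel functions are defined almost everywhere for every invariant measure $\mu$. We set
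\[
h(\mu)=\int h\,d\mu,\qquad \Lambda(\mu)=\int\Lambda\,d\mu,\qquad h^*(\mu)=\int h^*\,d\mu .
\]
By the ergodic decomposition of entropy \cite{Walters}, $h(\mu)$ is the entropy of $\mu$. Finally, $\SRB$ denotes the set of $x$ for which $\nu_x$ is an SRB measure.

\section{Long-time behavior of the stochastic dynamics}\label{sec:main}

\subsection{Long-time behavior in arbitrary rank}
Let $\Phi(t,s):\cP\to\cP$ solve the linearized rate equation along the stochastic trajectory:
\[
\partial_t\Phi(t,s)=DF(X_t)\Phi(t,s),\qquad \Phi(s,s)=I.
\]
Given observation times $T_V$, define
\[
m_V=\frac1{T_V}\int_0^{T_V}\delta_{X_t}\,dt,\qquad
\Lambda_V=\frac1{T_V}\log|\Phi(T_V,0)|_\wedge .
\]
Thus $m_V$ is the occupation measure of one trajectory, and $\Lambda_V$ is the sum of its positive finite-time Lyapunov exponents. We let $V\to\infty$ along a sequence, with arbitrary initial distributions, under two conditions:
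\begin{itemize}
\item[(C1)] $T_V/\log V\to\infty$;
\item[(C2)] there is a compact set $K\subset\R^N_{>0}$ such that $\Pb(X_t\in K\text{ for all }t\le T_V)\to1$.
\end{itemize}
Under (C2) the pairs $(m_V,\Lambda_V)$ are tight. Any subsequential limit in distribution $(m,\Lambda_\infty)$ is called a \emph{macroscopic limit}. Both of its entries may be random.

\begin{remark}\label{rem:trap}
Let $\mathcal U$ be a compact set of positive states in one class, and suppose that $\varphi_{t_0}$ maps $\mathcal U$ into its relative interior for some $t_0>0$. We call $\mathcal U$ a trapping region. By the estimate \eqref{eq:lln} below, the process started in $\mathcal U$ follows the flow for time $t_0$ and is back in $\mathcal U$ with probability $1-O(1/V)$. Hence (C2) holds whenever $X_0\in\mathcal U$ and $T_V=o(V)$. No condition on the dynamics inside $\mathcal U$ is needed.
\end{remark}

Our main result is the following.

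\begin{theorem}\label{thm:main}
Consider any mass-action network, and assume (C1) and (C2). For every macroscopic limit, almost surely $m$ is an invariant measure and
\begin{equation}\label{eq:main}
\Lambda_\infty\le h^*(m).
\end{equation}
\end{theorem}

\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

Let $\chi_{\min}(x)$ be the smallest positive exponent of $\nu_x$, with $\chi_{\min}(x)=0$ if there is none.

\begin{corollary}\label{cor:gap}
Under (C1) and (C2), almost surely $\Lambda_\infty\le h(m)$ and
\begin{equation}\label{eq:gap}
\Lambda(m)-\Lambda_\infty\ge\int_{\SRB^c}\chi_{\min}\,dm .
\end{equation}
In particular, $m(\SRB)>0$ whenever $\Lambda_\infty>\int(\Lambda-\chi_{\min})\,dm$. If $\Lambda_\infty=\Lambda(m)$, then almost every ergodic component of $m$ with a positive exponent is an SRB measure.
\end{corollary}

\begin{proof}
We always have $h^*\le h\le\Lambda$. If $\nu_x$ has a positive exponent and is not SRB, then $h(x)<\Lambda(x)$. The set $J$ in Definition~\ref{def:round} must then omit a positive exponent, so $h^*(x)\le\Lambda(x)-\chi_{\min}(x)$. Integrate and apply \eqref{eq:main}.
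\end{proof}

\begin{example}
For a linear network, $F(z)=Az+F(0)$ and $\Phi(t,0)=e^{tA}|_\cP$. Every invariant measure has zero entropy. Theorem~\ref{thm:main} therefore shows that (C1) and (C2) cannot both hold if $A|_\cP$ has an eigenvalue with positive real part. This is a large-volume counterpart of the unstable regime in \cite{WKJ}.
\end{example}

\begin{example}\label{ex:log}
Condition (C1) cannot be dropped. Take Schl\"ogl's network $\varnothing\rightleftharpoons S$, $2S\rightleftharpoons3S$ with an equilibrium $z$ such that $F'(z)>0$, and let $|X_0-z|\le1/V$. If $T_V=c\log V$ with $c>0$ small, Gronwall's inequality gives $\sup_{t\le T_V}|X_t-z|\to0$ in probability. Hence $m=\delta_z$ and $\Lambda_\infty=F'(z)>0=h^*(m)$.
\end{example}

\subsection{Long-time behavior in rank at most three}
In low rank, the rounding removes every component that is not SRB.

\begin{theorem}\label{thm:three}
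Assume (C1), (C2), and $d\le3$. For every macroscopic limit, almost surely
\begin{equation}\label{eq:three}
\Lambda_\infty\le\int_{\SRB}h\,dm .
\end{equation}
If $d\le2$, then $\Lambda_\infty=0$. If $d=3$ and $\Lambda_\infty>0$ with positive probability, then the rate equation has a physical SRB measure in $K$, and almost surely $m(\SRB)\ge\Lambda_\infty/\max_K\|DF\|$.
\end{theorem}

\begin{proof}
Let $\nu$ be ergodic with $h(\nu)>0$. It is not carried by an equilibrium, so the direction of $F$ has exponent zero. Proposition~\ref{prop:det}(i), applied to the flow and to its time reversal, gives one positive and one negative exponent. Hence $d=3$ and $\chi_1>\chi_2=0>\chi_3$. It follows that $h^*(\nu)=\chi_1=h(\nu)$ if $\nu$ is SRB, and $h^*(\nu)=0$ otherwise. Thus $h^*=h\one_{\SRB}$, and \eqref{eq:three} follows from \eqref{eq:main}. The last assertions follow from $h(\nu)\le\chi_1\le\max_K\|DF\|$ and Proposition~\ref{prop:det}(ii).
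\end{proof}

The same argument gives \eqref{eq:three} in any rank if every ergodic measure in $K$ with positive entropy has exactly one positive exponent. Theorem~\ref{thm:three} applies, for instance, to the Willamowski-R\"ossler network \cite{WR} in any trapping region of positive states and for all rate constants.

\begin{example}\label{ex:lorenz}
This example shows that $\Lambda_\infty$ can be positive and that \eqref{eq:main} can be an equality. Let $G$ be the Lorenz vector field with the classical parameters. Following \cite{SGW}, consider
\[
\dot x_i=R^{-1}x_i\,G_i(x_1-R,x_2-R,x_3-R),\qquad i=1,2,3 .
\]
Each monomial in the $i$th equation contains $x_i$, so it is produced by a reaction that adds or removes one molecule of $S_i$. In the coordinates $x_i-R$, this field converges to $G$ in $C^1$ on compact sets as $R\to\infty$. By \cite{Tucker,AP}, for large $R$ it has a trapping region whose attractor carries a dominated splitting $E^s\oplus E^{cu}$. Here $E^s$ is contracted, and $E^{cu}$ is a plane field that contains the flow direction and on which area is uniformly expanded.

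Start in this region and take $T_V=(\log V)^2$. With probability tending to one, $X$ is uniformly close to a solution of \eqref{eq:rate} on every time block of fixed length. The usual cone argument then shows that a plane started near $E^{cu}$ and transported by $\Phi$ tracks $E^{cu}$. Hence $\Lambda_\infty\ge\int j\,dm$, where $j=\log|\det(D\varphi_1|E^{cu})|$. Every ergodic measure $\nu$ on the attractor has $\int j\,d\nu>0$, and $h(\nu)=\int j\,d\nu$ if $\nu$ is SRB. Comparing with \eqref{eq:three} gives $m(\SRB)=1$ and $\Lambda_\infty=h^*(m)=h(m)>0$.
\end{example}

\begin{example}\label{ex:five}
Theorem~\ref{thm:three} fails in rank five; the product construction is the one noted in \cite{Burguet24}. Put $H(u,v)=v^2/2-u^2/2+u^4/4$. The planar field $(\partial_vH,-\partial_uH)-H\nabla H$ has the trapping region $\{|H|\le1/8\}$. Its only invariant measure there is the point mass at the saddle of the figure eight $\{H=0\}$. Translate this region into the positive quadrant and multiply the field by $x_4x_5$. This gives a mass-action system with the same orbits.

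Run it independently alongside Example~\ref{ex:lorenz}. Then $m$ is the product of the limit in that example and the point mass at the saddle. Each ergodic component has two positive exponents, and its entropy equals the Lorenz one. Thus $m(\SRB)=0$, although $\Lambda_\infty=h^*(m)>0$. Here \eqref{eq:gap} is an equality whenever the exponent of the saddle is the smaller of the two, which can be arranged by slowing down the planar system.
\end{example}

\subsection{Stationary distributions}
We now take the long-time limit first. Let $\pi_V$ be the stationary distribution of $X^V$ on a closed irreducible positive recurrent class. Assume:
\begin{itemize}
\item[(S1)] $\sup_V\int|x|^p\,d\pi_V<\infty$ for some $p\ge1$ that is at least the order of every reaction;
\item[(S2)] $\pi_V(K^c)=o(1/\log V)$ for some compact set $K\subset\R^N_{>0}$.
\end{itemize}
By the subadditive ergodic theorem, the stationary process satisfies
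\begin{equation}\label{eq:kingman}
\Lambda_V^{\rm st}:=\lim_{t\to\infty}\frac1t\log|\Phi(t,0)|_\wedge=\inf_{t>0}\frac1t\,\E\log|\Phi(t,0)|_\wedge
\end{equation}
almost surely. This number is the sum of its positive Lyapunov exponents.

\begin{theorem}\label{thm:stat}
Assume (S1) and (S2), and suppose that $\pi_V\to\mu$ weakly. Then $\mu$ is an invariant measure and
\[
\limsup_{V\to\infty}\Lambda_V^{\rm st}\le h^*(\mu).
\]
If $d\le3$, the right-hand side equals $\int_{\SRB}h\,d\mu$. In particular, if $d\le3$ and the rate equation has no SRB measure in $K$, then $\Lambda_V^{\rm st}\to0$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:stat}.
\end{proof}

\begin{remark}
Suppose that all $\pi_V$ are carried by one bounded class, and that $\varphi_{t_0}$ maps this whole class into $\R^N_{>0}$ for some $t_0>0$. Then (S1) is automatic. Stationarity and the law of large numbers at time $t_0$ give $\pi_V(K^c)=O(1/V)$ for any compact neighborhood $K\subset\R^N_{>0}$ of the image, so (S2) holds as well.
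\end{remark}

\subsection{Summary of main results}
Table~\ref{tab:summary} collects the conclusions.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}p{0.13\textwidth}p{0.24\textwidth}p{0.38\textwidth}p{0.14\textwidth}@{}}
\toprule
Rank & Bound & Consequence of $\Lambda_\infty>0$ & Reference\\
\midrule
$d\le2$ & $\Lambda_\infty=0$ & Does not occur & Theorem~\ref{thm:three}\\
$d=3$ & $\Lambda_\infty\le\int_{\SRB}h\,dm$ & $m$ gives positive mass to physical SRB measures & Theorem~\ref{thm:three}\\
Any $d$ & $\Lambda_\infty\le h^*(m)$ & $m$ gives positive mass to components with $h\ge\chi_{\min}>0$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{\textbf{Stochastic Lyapunov exponents in the large-volume limit.} Theorem~\ref{thm:stat} gives the same bounds for stationary distributions.}\label{tab:summary}
\end{table}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
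Choose a smooth function $\zeta:\R^N\to[0,1]$ that equals one near $K$ and has compact support in $\R^N_{>0}$. Replace $a_r$ by $\zeta a_r+1-\zeta$, and do the same for $a_r^V$. The resulting jump process on $\R^N$ agrees with the original one until it leaves $K$, and the invariant measures supported in $K$ are unchanged. By (C2), we may therefore assume for large $V$ that
\[
c\le a_r,\,a_r^V\le C,\qquad |a_r^V-a_r|\le C/V,
\]
and that all derivatives of $a_r$ are bounded on $\R^N$. Put $b=\sup_{\R^N}\|DF\|$, using the full derivative.

Fix a block length $\tau\ge1$ and write $\varphi=\varphi_\tau$. The positive constants $c$ and $C$ may depend on $\tau$ but not on $V$ or on the initial state. Constants denoted by $C_d$ depend only on $d$.

The process $X_t-X_0-\int_0^tF(X_s)\,ds$ is the sum of a term $O(t/V)$ and a martingale with second moment $O(t/V)$. The inequalities of Doob and Gronwall give
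\begin{equation}\label{eq:lln}
\E_x\sup_{t\le\tau}|X_t-\varphi_t(x)|^2\le C/V,\qquad
\E_x|X_t-x|^2\le C(t^2+t/V)\quad(t\le\tau).
\end{equation}

\subsection{Gaussian approximation in total variation}
Let $\mathcal D(x)=\sum_ra_r(x)w_rw_r^{\mathsf T}$, which is uniformly positive definite on $\cP$. For a given $x$, put
\[
z_t=\varphi_t(x),\qquad \Psi_t=D\varphi_{\tau-t}(z_t),\qquad
\Sigma_t=\int_t^\tau\Psi_s\mathcal D(z_s)\Psi_s^{\mathsf T}\,ds,\qquad \Sigma(x)=\Sigma_0 .
\]
Then $c(\tau-t)I\le\Sigma_t\le C(\tau-t)I$ on $\cP$, and $\Sigma(x)$ is smooth with bounded derivatives. Let $\mathsf G_x$ be the Gaussian law on $x+\cP$ with mean $\varphi(x)$ and covariance $\Sigma(x)/V$.

A lattice law is singular with respect to $\mathsf G_x$, so we add a small uniform perturbation, a device also used in \cite{Carter}. Let $Z=\sum_rU_rw_r$, where the $U_r$ are uniform on $[-1/2,1/2]$ and independent of each other and of $X$.

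\begin{lemma}\label{lem:tv}
Uniformly over $x\in\R^N$ and $x'\in x+\cP$ with $|x'-x|=O(1/V)$,
\[
\bigl\|\Pb_x(X_\tau+Z/V\in\cdot)-\mathsf G_{x'}\bigr\|_{\rm TV}\le CV^{-1/4}.
\]
\end{lemma}

\begin{proof}
We use the elementary bound
\begin{equation}\label{eq:gauss}
\|\mathcal N(y,S)-\mathcal N(y',S')\|_{\rm TV}\le C_d\bigl(|S^{-1/2}(y-y')|+\|S^{-1/2}(S'-S)S^{-1/2}\|\bigr).
\end{equation}
It gives $\|\mathsf G_x-\mathsf G_{x'}\|_{\rm TV}\le CV^{-1/2}$, so we may take $x'=x$. Let $f:x+\cP\to[0,1]$ be measurable. For $t<\tau$ and $y\in x+\cP$, define
\[
v(t,y)=\int f\,d\mathcal N\bigl(z_\tau+\Psi_t(y-z_t),\,\Sigma_t/V\bigr).
\]
Then $v(0,x)=\int f\,d\mathsf G_x$, and $\|\nabla^lv(t,\cdot)\|_\infty\le C(V/(\tau-t))^{l/2}$ for $l\le3$. Moreover,
\[
\partial_tv+\bigl(F(z_t)+DF(z_t)(y-z_t)\bigr)\cdot\nabla v+\frac1{2V}\operatorname{tr}\bigl(\mathcal D(z_t)\nabla^2v\bigr)=0 .
\]
A third-order Taylor expansion of the generator yields
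\[
|(\partial_t+Q)v|\le C\Bigl[\Bigl(|y-z_t|^2+\frac1V\Bigr)\|\nabla v\|_\infty
+\frac1V\Bigl(|y-z_t|+\frac1V\Bigr)\|\nabla^2v\|_\infty+\frac1{V^2}\|\nabla^3v\|_\infty\Bigr].
\]
By \eqref{eq:lln}, its expectation at $y=X_t$ is at most $CV^{-1/2}(\tau-t)^{-3/2}$. With $\Delta=V^{-1/2}$, Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
|\E_xv(\tau-\Delta,X_{\tau-\Delta})-v(0,x)|\le C(V\Delta)^{-1/2}=CV^{-1/4}.
\end{equation}

It remains to treat the last interval, of length $\Delta$. Condition on $X_{\tau-\Delta}=y$. Compare the reaction counting processes on this interval with independent Poisson processes of rates $Va_r(y)$. Since all rates are bounded above and below, the relative entropy of the former with respect to the latter is at most
\[
CV\sum_r\int_0^\Delta\E_y|a_r^V(X_s)-a_r(y)|^2\,ds\le CV^{-1/2}.
\]
By Pinsker's inequality, the total variation distance is at most $CV^{-1/4}$. By Stirling's formula, a Poisson variable of mean $\lambda$ plus an independent uniform variable on $[-1/2,1/2]$ is within $O(\lambda^{-1/2})$ of $\mathcal N(\lambda,\lambda)$ in total variation. Apply this to each reaction, where $\lambda=V\Delta a_r(y)$ is of order $V^{1/2}$. The conditional law of $X_\tau+Z/V$ is therefore within $CV^{-1/4}$ of
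\[
\mathcal N\bigl(y+\Delta F(y),\,\Delta\mathcal D(y)/V\bigr).
\]
Compare this with the Gaussian law that defines $v(\tau-\Delta,y)$, and put $e=|y-z_{\tau-\Delta}|$. The means differ by $O(\Delta^2+\Delta e)$, and the covariances have relative difference $O(\Delta+e)$. Since $\E e\le CV^{-1/2}$, the bound \eqref{eq:gauss} shows that the expected distance is at most $CV^{-1/4}$. Together with \eqref{eq:dynkin}, this proves the lemma.
\end{proof}

\subsection{Reduction to smooth random maps}
Closeness of two trajectories does not imply closeness of their Lyapunov exponents. We obtain a one-sided comparison by adding independent noise to the derivatives, in the spirit of the random regularization of determinants \cite{Sniady}.

\begin{lemma}\label{lem:small}
There is an absolute constant $c_0\ge1$ with the following property. Let $\Pi$ be a polynomial on $\R^l$ that is affine in each variable, let $\beta$ be a standard Gaussian vector, and let $\beta'\in[-1,1]^l$. Then
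\[
\E|\Pi(\beta)|^{-1/2}\le c_0^l\,|\Pi(\beta')|^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $|u|+|v|=1$. The law of $u+v\beta_1$, restricted to $[-1/4,1/4]$, has a density bounded by an absolute constant. This is clear if $|v|\ge1/2$, and otherwise it follows from $|u|>1/2$. By homogeneity, for all $u$ and $v$,
\[
\E|u+v\beta_1|^{-1/2}\le c_0(|u|+|v|)^{-1/2}\le c_0|u+v\beta_1'|^{-1/2}.
\]
Apply this to the variables one at a time.
\end{proof}

\begin{proposition}\label{prop:maps}
Let $1\le n\le(\log V)^2$, and let $X$ have any initial law. On an extension of the probability space there are a point $y_*\in\R^N$, a vector $U$ uniform on $[0,1]^d\subset\cP$, and smooth maps $g_0,\dots,g_{n-1}$ of $\R^N$ with $g_j(y)-y\in\cP$, such that the following hold. Put $Y_0=y_*+U/V$, $Y_{j+1}=g_j(Y_j)$, and $g^{(n)}=g_{n-1}\circ\dots\circ g_0$.
\begin{itemize}
\item[(i)] $U$ is independent of $(y_*,g_0,\dots,g_{n-1})$.
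\item[(ii)] For each $q$, $\max_j\|g_j-\varphi\|_{C^q(\R^N)}$ is bounded by a deterministic quantity tending to zero.
\item[(iii)] With probability tending to one, $\max_{j\le n}|Y_j-X_{j\tau}|\le C/V$ and
\[
\log|Dg^{(n)}(Y_0)|_\wedge\ge\log|\Phi(n\tau,0)|_\wedge-C_dn .
\]
\end{itemize}
\end{proposition}

\begin{proof}
We first construct the points $Y_j$. Choose $\epsilon_0>0$ so small that $\Sigma(y)-\epsilon_0^2dI$ is uniformly positive definite, and let $S(y)$ be its square root. Take independent variables: $y_*$ with the law of $X_0$, $U$ uniform on $[0,1]^d$, and standard Gaussian vectors $\xi_j,\alpha_{ji}\in\cP$ for $j<n$ and $i\le d$. Set $Y_0=y_*+U/V$ and
\[
Y_{j+1}=\varphi(Y_j)+V^{-1/2}\Bigl(S(Y_j)\xi_j+\epsilon_0\sum_i\alpha_{ji}\Bigr).
\]
This is a Markov chain with kernel $\mathsf G$.

On the side of $X$, put $\widetilde X_0=X_0+U'/V$ and $\widetilde X_j=X_{j\tau}+Z_j/V$, with independent copies $U'$ of $U$ and $Z_j$ of $Z$. By Lemma~\ref{lem:tv} and the Markov property, the law of $\widetilde X_{j+1}$ given $(X_0,\widetilde X_0,\dots,\widetilde X_j)$ is within $CV^{-1/4}$ of $\mathsf G_{\widetilde X_j}$. Hence we can couple the two constructions so that
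\[
(X_0,\widetilde X_0,\dots,\widetilde X_n)=(y_*,Y_0,\dots,Y_n)
\]
outside an event of probability $CnV^{-1/4}\to0$. This gives the first claim of (iii).

Next adjoin standard Gaussian vectors $\beta_{ji}\in\cP$, independent of everything so far. With $\omega=(\log V)^3$, define
\[
g_j(y)=\varphi(y)+V^{-1/2}\Bigl(S(y)\xi_j+\epsilon_0\sum_i\bigl[\alpha_{ji}\cos(\omega(y-Y_j)\cdot e_i)+\beta_{ji}\sin(\omega(y-Y_j)\cdot e_i)\bigr]\Bigr).
\]
Clearly $g_j(Y_j)=Y_{j+1}$. The bracket equals $\widetilde\alpha_{ji}\cos(\omega y\cdot e_i)+\widetilde\beta_{ji}\sin(\omega y\cdot e_i)$, where $(\widetilde\alpha_{ji},\widetilde\beta_{ji})$ is the rotation of $(\alpha_{ji},\beta_{ji})$ by the angle $\omega Y_j\cdot e_i$. This angle is determined by $y_*$, $U$, and the variables with time index less than $j$. Conditionally on these, $(\xi_j,\widetilde\alpha_{j\cdot},\widetilde\beta_{j\cdot})$ is still standard Gaussian. This proves (i).

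Let $\beta_j$ be the matrix with columns $\beta_{ji}$, and put $\rho=\epsilon_0\omega V^{-1/2}$. Then
\[
Dg_j(Y_j)=\Gamma_j+\rho\beta_j,\qquad
\Gamma_je_i=D\varphi(Y_j)e_i+V^{-1/2}\,\partial_{e_i}S(Y_j)\,\xi_j .
\]
By \eqref{eq:lln} and Chebyshev's inequality, with probability $1-O(n(\log V)^{-4})$,
\[
|X_{j\tau+t}-\varphi_t(X_{j\tau})|\le V^{-1/2}(\log V)^2\qquad\text{for all }j<n,\ t\le\tau .
\]
Suppose also that the coupling succeeds and that all $|\xi_j|\le\log V$. These events do not involve the $\beta_j$, and their intersection has probability tending to one. On it, Gronwall's inequality gives
\[
\|\Phi((j+1)\tau,j\tau)-\Gamma_j\|\le CV^{-1/2}(\log V)^2\le\rho .
\]
Thus $\Phi((j+1)\tau,j\tau)=\Gamma_j+\rho\beta_j'$, where all entries of $\beta_j'$ lie in $[-1,1]$.

Condition on all variables except the $\beta_j$. If $|\Phi(n\tau,0)|_\wedge=1$, there is nothing to prove. Otherwise, choose a minor of $\Phi(n\tau,0)$ with modulus at least $2^{-d}|\Phi(n\tau,0)|_\wedge$. Let $\Pi(\beta)$ be the same minor of $(\Gamma_{n-1}+\rho\beta_{n-1})\cdots(\Gamma_0+\rho\beta_0)$. By the Cauchy-Binet formula, $\Pi$ is affine in each of its $nd^2$ variables. Lemma~\ref{lem:small} and Markov's inequality show that
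\[
|Dg^{(n)}(Y_0)|_\wedge\ge|\Pi(\beta)|\ge(\log V)^{-1}c_0^{-2nd^2}|\Pi(\beta')|
\]
with conditional probability at least $1-(\log V)^{-1/2}$, and that the same holds with $e^{-2n}$ in place of $(\log V)^{-1}$ with conditional probability at least $1-e^{-n}$. The second version gives (iii) when $n\to\infty$, which is the only case used below. (If $n$ stays bounded, (iii) follows directly from $\|Dg_j(Y_j)-\Phi((j+1)\tau,j\tau)\|\to0$ in probability.)

Finally, with probability tending to one, all vectors $\xi_j$, $\widetilde\alpha_{ji}$, $\widetilde\beta_{ji}$ have norm at most $\log V$. In that case $\|g_j-\varphi\|_{C^q}\le CV^{-1/2}\omega^q\log V$, with $C$ depending also on $q$. On the complementary event, replace every $g_j$ by $\varphi$ and redefine $Y_j$ accordingly. This gives (ii) and preserves (i) and (iii).
\end{proof}

\subsection{Subdivision of charts}
Fix an integer $q\ge2$. Constants denoted by $C_q$ depend only on $q$, $d$, and $N$. We use two results on polynomial maps. The first is the Yomdin-Gromov algebraic lemma \cite{Yomdin87,Gromov,Burguet08}, and the second is Yomdin's quantitative Sard theorem \cite{Yomdin83,YC}.

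\begin{lemma}\label{lem:alg}
Let $P:[0,1]^d\to\R^N$ be a polynomial map of degree at most $q$.
\begin{itemize}
\item[(i)] For every closed cube $C'\subset\R^N$ of side $3$, the set $P^{-1}(C')$ is the union of the images of at most $C_q$ maps $\psi:[0,1]^d\to[0,1]^d$. These maps are $C^q$ and semialgebraic of complexity at most $C_q$. All derivatives of orders $1,\dots,q$ of $\psi$ and of $P\circ\psi$ have norm at most one.
\item[(ii)] Let $s_1\ge\dots\ge s_d\ge1$. Consider the points at which the $i$th singular value of $DP$ is at most $s_i$ for every $i$. Their image under $P$ can be covered by $C_qs_1\cdots s_d$ balls of radius one.
\end{itemize}
\end{lemma}

Partition $\R^N$ by a grid of half-open cubes of side $\delta$, called \emph{cells}. A \emph{chart} is a $C^q$ map $\sigma:[0,1]^d\to\R^N$ with $\|D^l\sigma\|_\infty\le\delta$ for $1\le l\le q$. For $p=(p_1,\dots,p_d)\in\mathbb N^d$, write $|p|=\sum_ip_i$.

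\begin{lemma}\label{lem:sub}
Let $L\ge2$, let $\sigma$ be a chart, and let $g:\R^N\to\R^N$ satisfy $\delta^{l-1}\|D^lg\|_\infty\le L$ for $1\le l\le q$. Put
\[
\Theta=C_qL^{dN/(q-1)}
\]
with $C_q$ large enough. There is a finite family of $C^q$ maps $\psi:[0,1]^d\to[0,1]^d$, each labelled by a cell $\mathsf c(\psi)$, with the following properties.
\begin{itemize}
\item[(i)] Every $u\in[0,1]^d$ lies in the image of some $\psi$ with $g(\sigma(u))\in\mathsf c(\psi)$.
\item[(ii)] Each $g\circ\sigma\circ\psi$ is a chart, and $\|D\psi\|_\infty\le1/2$.
\item[(iii)] Each cell labels at most $\Theta$ maps.
\item[(iv)] $\sum_\psi\|\det D\psi\|_\infty\le\Theta$.
\item[(v)] Let $p_1\ge\dots\ge p_d\ge0$. The points at which the $i$th singular value of $\delta^{-1}D(g\circ\sigma)$ is at most $e^{p_i}$ for every $i$ are mapped by $g\circ\sigma$ into at most $\Theta e^{|p|}$ cells.
\end{itemize}
The family can be chosen as a Borel function of $(\sigma,g)$.
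\end{lemma}

\begin{proof}
Put $f=\delta^{-1}g\circ\sigma$, and rescale the cells to unit cubes. The chain rule gives $\|D^lf\|_\infty\le C_qL$ for $1\le l\le q$. Divide $[0,1]^d$ into $M\le C_qL^{d/q}$ equal subcubes, with homothetic parametrizations $\theta$ by $[0,1]^d$. They can be taken so small that, by Taylor's theorem, each $f\circ\theta$ is within $1/2$ in $C^q$ of a polynomial map $P_\theta$ of degree less than $q$ with rational coefficients. Take the first such polynomial in a fixed enumeration. The family will depend only on these polynomials, which makes it Borel.

For every $\theta$ and every cell $\mathsf c$, apply Lemma~\ref{lem:alg}(i) to $P_\theta$ and the cube $\mathsf c'$ of side $3$ concentric with $\mathsf c$. For each resulting map $\psi'$, give $\theta\circ\psi'$ the label $\mathsf c$. The derivatives of
\[
f\circ\theta\circ\psi'=P_\theta\circ\psi'+(f\circ\theta-P_\theta)\circ\psi'
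\]
of orders $1,\dots,q$ are bounded by $C_q$. After dividing the domain of each map into $C_q$ equal subcubes and reparametrizing, we obtain (ii). If $f(\theta(u))\in\mathsf c$, then $P_\theta(u)\in\mathsf c'$, which gives (i). Each cell labels at most $C_qM$ maps, which gives (iii).

For (iv), note that a semialgebraic map of bounded complexity has a bounded number of regular preimages of any point. The area formula therefore gives $\int|\det D\psi'|\le C_q\operatorname{Leb}(P_\theta^{-1}(\mathsf c'))$. Each point of $\R^N$ lies in at most $4^N$ of the cubes $\mathsf c'$, and $\det D\theta=1/M$. Hence
\[
\sum_\psi\int_{[0,1]^d}|\det D\psi|\le C_q .
\]
The image of $f$ has diameter at most $C_qL$, so the family has at most $C_qML^N$ members. For $\phi\in C^{q-1}([0,1]^d)$ and $0<\varepsilon\le1$, comparison with Taylor polynomials on subcubes of side $\varepsilon$ gives
\[
\|\phi\|_\infty\le C_q\Bigl(\varepsilon^{-d}\int|\phi|+\varepsilon^{q-1}\|D^{q-1}\phi\|_\infty\Bigr).
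\]
Apply this to $\phi=\det D\psi$, whose $C^{q-1}$ norm is at most $C_q$, with $\varepsilon^{q-1}=L^{-N}$. Summing over $\psi$ gives the bound $C_q(L^{dN/(q-1)}+M)$, which proves (iv).

For (v), let $\theta(u)$ be one of the points in question. The $i$th singular value of $DP_\theta(u)$ is at most $e^{p_i}+1/2\le2e^{p_i}$. By Lemma~\ref{lem:alg}(ii) and $|f\circ\theta-P_\theta|\le1/2$, the points $f(\theta(u))$ meet at most $C_qe^{|p|}$ cells. Sum over $\theta$.
\end{proof}

We apply Lemma~\ref{lem:sub} to the maps of Proposition~\ref{prop:maps}. Take $L=2e^{b\tau}$, and choose $\delta=\delta(\tau,q)\le1$ so small that all $g_j$ satisfy its hypothesis for large $V$. Start with the chart $\sigma_0(u)=y_*+u/V$ and the point $u_0=U$. Given $(\sigma_j,u_j)$, let $\psi_j$ be the first map in the family of $(\sigma_j,g_j)$ that satisfies Lemma~\ref{lem:sub}(i) at $u_j$. Let $u_{j+1}$ be a Borel choice of a point with $\psi_j(u_{j+1})=u_j$, and put $\sigma_{j+1}=g_j\circ\sigma_j\circ\psi_j$. Then $Y_j=\sigma_j(u_j)$ and $Y_{j+1}\in\mathsf c(\psi_j)$. Define
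\[
A_j=\delta^{-1}D\sigma_j(u_j),\qquad B_j=D\psi_j(u_{j+1}),\qquad I_j=-\log|\det B_j| .
\]
These are $d\times d$ matrices, since the charts take values in $y_*+\cP$, and they satisfy
\begin{equation}\label{eq:rec}
A_{j+1}=Dg_j(Y_j)A_jB_j,\qquad \|A_j\|\le1,\qquad\|B_j\|\le1/2 .
\end{equation}
Each $I_j$ is positive. It is almost surely finite, because the critical values of the maps $\psi_0\circ\dots\circ\psi_j$ form a null set. One may think of $I_j$ as the information about $U$ that is revealed in step $j$.

We shall twice use the following fact: if $\|B\|\le1$, then
\begin{equation}\label{eq:wedge}
\|\wedge^k(\Gamma B)\|\ge\|\wedge^k\Gamma\|\,|\det B| .
\end{equation}
Indeed, the smallest singular value of $\wedge^kB$ is the product of $k$ singular values of $B$, and the others are at most one.

\begin{proposition}\label{prop:info}
For large $V$, we have
\begin{gather}
\sum_{j<n}I_j\ge\log|Dg^{(n)}(Y_0)|_\wedge-d\log V,\label{eq:I1}\\
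\E\exp\sum_{j<n}\bigl(I_j-\log|Dg_j(Y_j)A_j|_\wedge\bigr)\le\bigl(e^d\Theta^2(2+\log L)^d\bigr)^n.\label{eq:I2}
\end{gather}
Moreover, for every word $(\mathsf c_0,\dots,\mathsf c_{n-1})$ whose letters are cells or the blank symbol $*$,
\begin{equation}\label{eq:I3}
\E\prod_{j:\,\mathsf c_j\ne*}e^{I_j}\one_{\{Y_{j+1}\in\mathsf c_j\}}\le\Theta^n .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:rec}, $A_n=(\delta V)^{-1}Dg^{(n)}(Y_0)B_0\cdots B_{n-1}$. Since $\|\wedge^kA_n\|\le1$ for every $k$, \eqref{eq:wedge} gives \eqref{eq:I1}.

For the other two bounds, condition on $y_*$ and the maps $g_j$. By Proposition~\ref{prop:maps}(i), $u_0$ remains uniform. Suppose that nonnegative weights $W_j(\sigma,\psi,u)$ satisfy
\begin{equation}\label{eq:kraft}
\sum_\psi\sup_u|\det D\psi(u)|\,W_j(\sigma,\psi,u)\le\Xi
\end{equation}
for every chart $\sigma$ that can occur in step $j$. We claim that
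\[
\E\prod_{j<n}W_j(\sigma_j,\psi_j,u_{j+1})\le\Xi^n .
\]
Let $G_j(\sigma,u)$ be the product of the weights from step $j$ onward when the construction is started from $(\sigma,u)$ in step $j$, and let $G_n=1$. By the area formula,
\begin{align*}
\int G_j(\sigma,u)\,du&\le\sum_\psi\int W_j(\sigma,\psi,u)\,G_{j+1}(g_j\circ\sigma\circ\psi,u)\,|\det D\psi(u)|\,du\\
&\le\Xi\max_\psi\int G_{j+1}(g_j\circ\sigma\circ\psi,u)\,du .
\end{align*}
Backward induction proves the claim. Below, all weights are set to zero where $\det D\psi=0$.

For \eqref{eq:I3}, take $W_j=1$ if $\mathsf c_j=*$, and $W_j=|\det D\psi(u)|^{-1}\one_{\{\mathsf c(\psi)=\mathsf c_j\}}$ otherwise. Parts (iv) and (iii) of Lemma~\ref{lem:sub}, respectively, give \eqref{eq:kraft} with $\Xi=\Theta$.

For \eqref{eq:I2}, let $s_1\ge\dots\ge s_d$ be the singular values of $\delta^{-1}D(g_j\circ\sigma)$ at $\psi(u)$, and put $p_i=\lceil\log\max\{1,s_i\}\rceil$. Since $s_1\le L$, the vector $p$ takes at most $(2+\log L)^d$ values. Take
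\[
W_j=|\det D\psi(u)|^{-1}e^{-|p|}\,\one_{\{g_j(\sigma(\psi(u)))\in\mathsf c(\psi)\}} .
\]
By parts (v) and (iii) of Lemma~\ref{lem:sub}, at most $\Theta^2e^{|p|}$ maps $\psi$ have a point $u$ with a given value of $p$ at which the indicator is one. Hence \eqref{eq:kraft} holds with $\Xi=\Theta^2(2+\log L)^d$. Along the actual construction the indicator is always one, and $|p|\le\log|Dg_j(Y_j)A_j|_\wedge+d$. This proves \eqref{eq:I2}.
\end{proof}

\subsection{The large-volume limit}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pass to a subsequence along which $(m_V,\Lambda_V)$ converges in distribution to $(m,\Lambda_\infty)$. For a smooth compactly supported function $f$, we have $Qf=F\cdot\nabla f+O(1/V)$, and the associated martingale has variance $O(T_V/V)$ at time $T_V$. Hence $\int F\cdot\nabla f\,dm_V\to0$ in probability. It follows that $m$ is almost surely invariant, and it is supported in $K$ by (C2).

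\medskip\noindent\emph{Step 1: reduction to averages.}
Let $\mathcal O$ be a continuity set for the law of $(m,\Lambda_\infty)$ with positive probability. Put
\[
\mu=\E[m\mid(m,\Lambda_\infty)\in\mathcal O],\qquad
\ell=\E[\Lambda_\infty\mid(m,\Lambda_\infty)\in\mathcal O].
\]
It suffices to prove that
\begin{equation}\label{eq:goal}
\ell\le h^*(\mu).
\end{equation}
Indeed, $h^*(\mu)$ is the integral of a fixed bounded Borel function, so \eqref{eq:goal} says that $\Lambda_\infty-h^*(m)$ has nonpositive integral over $\{(m,\Lambda_\infty)\in\mathcal O\}$. Continuity sets form an algebra that generates the Borel sets, and \eqref{eq:main} follows.

Fix $\tau$ and $q$, and let $L$, $\delta$, $\Theta$ be as above. Position the grid so that the boundaries of the cells are $\mu$-null. Set
\[
n=\bigl\lfloor\min\{(\log V)^2,(T_V\log V)^{1/2}\}\bigr\rfloor .
\]
By (C1), $n/\log V\to\infty$ and $n/T_V\to0$. Cut $[0,T_V]$ into intervals of length $n\tau$ and two end pieces, and average over the position of the cuts. Submultiplicativity gives
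\begin{equation}\label{eq:window}
\log|\Phi(T_V,0)|_\wedge\le\frac1{n\tau}\int_0^{T_V-n\tau}\log|\Phi(t+n\tau,t)|_\wedge\,dt+2dbn\tau .
\end{equation}
Let $t_*$ be uniform on $[0,T_V-n\tau]$ and independent of $X$. Apply Propositions~\ref{prop:maps} and~\ref{prop:info} to the Markov process $(X_{t_*+t})_{t\ge0}$. Let $\mathcal G$ be the event that $(m_V,\Lambda_V)\in\mathcal O$, that $X$ stays in $K$ up to time $T_V$, and that the bounds in Proposition~\ref{prop:maps}(iii) hold. Then $\Pb(\mathcal G)$ has a positive limit. Write $\Pb'$ and $\E'$ for probability and expectation conditional on $\mathcal G$.

For every $j$, the time $t_*+j\tau$ is within $n\tau/T_V$ of a uniform time on $[0,T_V]$ in total variation. Hence the law of $Y_j$ under $\Pb'$ converges to $\mu$, uniformly in $j$. By \eqref{eq:window}, Proposition~\ref{prop:maps}(iii), and \eqref{eq:I1},
\begin{equation}\label{eq:lower}
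\liminf_{V\to\infty}\frac1n\,\E'\sum_{j<n}I_j\ge\tau\ell-C_d .
\end{equation}

\medskip\noindent\emph{Step 2: the limiting subspace.}
On $\mathcal G$, the triples $(Y_j,A_j,B_j)$ lie in a fixed compact set. View this sequence from an independent uniform index in $\{0,\dots,n-1\}$. Along a further subsequence, its law under $\Pb'$ converges to that of a stationary sequence $(\widehat Y_j,\widehat A_j,\widehat B_j)_{j\in\mathbb Z}$. We use $\Pb$ and $\E$ for this limit. The law of $\widehat Y_0$ is $\mu$. By \eqref{eq:rec} and Proposition~\ref{prop:maps}(ii),
\begin{equation}\label{eq:limrec}
\widehat Y_{j+1}=\varphi(\widehat Y_j),\qquad
\widehat A_{j+1}=D\varphi(\widehat Y_j)\widehat A_j\widehat B_j,\qquad
\|\widehat A_j\|\le1,\qquad\|\widehat B_j\|\le1/2 .
\end{equation}
Let $E_j$ be the range of $\widehat A_j$. Its dimension is nonincreasing in $j$, so by stationarity it is almost surely constant in $j$. Therefore $E_{j+1}=D\varphi(\widehat Y_j)E_j$. Iterating \eqref{eq:limrec} backward gives
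\[
\|D\varphi_{-l\tau}(\widehat Y_0)\widehat A_0\|\le2^{-l},\qquad l\ge1 .
\]
Thus $E_0$ is contained in $E^u(\widehat Y_0)$, the sum of the Oseledets spaces with positive exponents. By the multiplicative ergodic theorem \cite{BP}, the limit
\[
\chi=\lim_{t\to\infty}\frac1t\log\bigl|\det\bigl(D\varphi_t(\widehat Y_0)|E_0\bigr)\bigr|
\]
exists almost surely and is \emph{the sum of a subcollection of the positive exponents at $\widehat Y_0$}, counted with multiplicity. We set $\chi=0$ if $E_0=\{0\}$. The variable $\chi$ is a shift-invariant function of $(\widehat Y_0,\widehat A_0)$, and $0\le\chi\le db$. By Birkhoff's theorem,
\begin{equation}\label{eq:birk}
\E\log\bigl|\det\bigl(D\varphi(\widehat Y_0)|E_0\bigr)\bigr|=\tau\,\E\chi .
\end{equation}

\medskip\noindent\emph{Step 3: $\ell$ is almost bounded by the mean of $\chi$.}
Restrict the expectation in \eqref{eq:I2} to $\mathcal G$ and apply Jensen's inequality. Dividing by $n$ and using \eqref{eq:lower}, we obtain
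\[
\tau\ell\le\E\log|D\varphi(\widehat Y_0)\widehat A_0|_\wedge+2\log\Theta+d\log(2+\log L)+C_d .
\]
Since $\|\widehat A_0\|\le1$ and $E_0\subseteq E^u$,
\[
|D\varphi\,\widehat A_0|_\wedge\le\bigl|D\varphi|E_0\bigr|_\wedge
\le|\det(D\varphi|E_0)|\,\max\{1,\|(D\varphi|E^u)^{-1}\|\}^d .
\]
For $\mu$-almost every point, $\|(D\varphi_\tau|E^u)^{-1}\|\le1$ once $\tau$ is large, with the norm taken to be zero if $E^u=\{0\}$. This norm never exceeds $e^{b\tau}$. By dominated convergence, the logarithm of the last factor has $\mu$-integral $o(\tau)$. Combining this with \eqref{eq:birk} gives
\begin{equation}\label{eq:step3}
\ell\le\E\chi+\frac{2\log\Theta}{\tau}+\varepsilon(\tau),
\end{equation}
where $\varepsilon(\tau)\to0$ as $\tau\to\infty$, and $\varepsilon(\tau)$ does not depend on the subsequence or on $q$.

\medskip\noindent\emph{Step 4: $\chi$ rarely exceeds the entropy.}
Let $O$ be a set of pairs $(y,A)$ whose boundary is null for the law of $(\widehat Y_0,\widehat A_0)$. Define a random word $\mathsf c=(\mathsf c_j)_{j<n}$ as follows: $\mathsf c_j$ is the cell of $Y_{j+1}$ if $(Y_j,A_j)\in O$, and $\mathsf c_j=*$ otherwise. On $\mathcal G$, its letters belong to a fixed finite alphabet. Let $\mathsf p$ be its law under $\Pb'$. Multiply \eqref{eq:I3} by the $\mathsf p$-probability of the given word and sum over words. This yields
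\[
\E'\Bigl[\mathsf p(\mathsf c)\exp\sum_{j<n}I_j\one_O(Y_j,A_j)\Bigr]\le\Theta^n/\Pb(\mathcal G).
\]
By Jensen's inequality, with $H$ denoting Shannon entropy,
\begin{equation}\label{eq:code}
\E'\sum_{j<n}I_j\one_O(Y_j,A_j)\le H(\mathsf p)+n\log\Theta-\log\Pb(\mathcal G).
\end{equation}

Let $\mathsf H(O)$ be the entropy rate of the word defined in the same way from the limiting sequence. For fixed $l$, subadditivity and concavity of entropy show that $H(\mathsf p)$ is at most $n/l$ times the entropy of a block of $l$ letters at a uniform position, plus $O(l)$. This is Misiurewicz's argument \cite{Walters}. The law of that block converges, because the boundaries of $O$ and of the cells are null. Letting $V\to\infty$ and then $l\to\infty$ gives $\limsup H(\mathsf p)/n\le\mathsf H(O)$. Put $\widehat I_j=-\log|\det\widehat B_j|$. Since $-\log|\det B|$ is nonnegative and lower semicontinuous for $\|B\|\le1/2$, \eqref{eq:code} implies
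\begin{equation}\label{eq:local}
\E\bigl[\widehat I_0\one_O(\widehat Y_0,\widehat A_0)\bigr]\le\mathsf H(O)+\log\Theta .
\end{equation}
This extends to every Borel set $O$. Indeed, $O$ can be approximated in measure by sets with null boundary. The right-hand side is continuous under such approximation by Fano's inequality, and Fatou's lemma applies on the left.

Fix $\eta>0$, and choose $O$ so that $\{(\widehat Y_0,\widehat A_0)\in O\}$ is the shift-invariant event
\[
\mathcal S=\{\chi>h(\widehat Y_0)+\eta\}.
\]
Suppose that $\Pb(\mathcal S)>0$, and let $\nu$ be the law of $\widehat Y_0$ given $\mathcal S$. It is $\varphi_\tau$-invariant. Outside $\mathcal S$ the limiting word is blank, and on $\mathcal S$ it is the itinerary of $\widehat Y_1$ through the cells. Since the entropy rate is affine, $\mathsf H(O)\le\Pb(\mathcal S)h_\nu(\varphi_\tau)$. The flow-invariant measure $\tau^{-1}\int_0^\tau(\varphi_s)_*\nu\,ds$ has the same entropy for $\varphi_\tau$ as $\nu$, and $h$ is constant along orbits. Hence $h_\nu(\varphi_\tau)=\tau\int h\,d\nu$, and
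\begin{equation}\label{eq:upperH}
\mathsf H(O)\le\tau\,\E[h(\widehat Y_0)\one_{\mathcal S}].
\end{equation}

To bound the left-hand side of \eqref{eq:local} from below, let $k=\dim E_0$. By \eqref{eq:limrec} and \eqref{eq:wedge},
\[
1\ge\|\wedge^k\widehat A_l\|\ge\|\wedge^k\widehat A_0\|\,\bigl|\det\bigl(D\varphi_{l\tau}(\widehat Y_0)|E_0\bigr)\bigr|\,\exp\Bigl(-\sum_{j=0}^{l-1}\widehat I_j\Bigr).
\]
As $\|\wedge^k\widehat A_0\|>0$, it follows that $\liminf_ll^{-1}\sum_{j=0}^{l-1}\widehat I_j\ge\tau\chi$. Birkhoff's theorem on the invariant event $\mathcal S$ then gives $\E[\widehat I_0\one_{\mathcal S}]\ge\tau\E[\chi\one_{\mathcal S}]$. Combining this with \eqref{eq:local} and \eqref{eq:upperH}, we find
\begin{equation}\label{eq:step4}
\eta\,\Pb(\mathcal S)\le\E\bigl[(\chi-h(\widehat Y_0))\one_{\mathcal S}\bigr]\le\frac{\log\Theta}{\tau}.
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
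Define $h_\eta^*$ as in Definition~\ref{def:round}, with $h+\eta$ in place of $h$. By Step 2, $\chi\le h^*_\eta(\widehat Y_0)$ outside $\mathcal S$, and $\chi\le db$ everywhere. Hence \eqref{eq:step3} and \eqref{eq:step4} give
\[
\ell\le\int h_\eta^*\,d\mu+\Bigl(2+\frac{db}{\eta}\Bigr)\frac{\log\Theta}{\tau}+\varepsilon(\tau).
\]
This inequality no longer involves the subsequence. As $\tau\to\infty$, we have $\tau^{-1}\log\Theta\to bdN/(q-1)$. Let $\tau\to\infty$ and then $q\to\infty$ to obtain $\ell\le\int h_\eta^*\,d\mu$. At each point there are only finitely many sums of exponents, so $h_\eta^*$ decreases to $h^*$ as $\eta\downarrow0$. Dominated convergence proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:stat}}\label{sec:stat}
Start the process from $\pi_V$. By (S2), we can choose $T_V$ such that
\[
T_V/\log V\to\infty,\qquad T_V\bigl(\pi_V(K^c)+1/V\bigr)\to0 .
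\]
Let $K'\subset\R^N_{>0}$ be a compact neighborhood of $K$. Choose $t_0\in(0,1]$ so that solutions starting in $K$ stay in the interior of $K'$ up to time $t_0$. Apply \eqref{eq:lln} with the rates modified outside a neighborhood of $K'$. It shows that, from any state in $K$, the process leaves $K'$ before time $t_0$ with probability at most $C/V$. By stationarity,
\[
\Pb(X_t\notin K'\text{ for some }t\le T_V)\le(1+T_V/t_0)\bigl(\pi_V(K^c)+C/V\bigr)\to0 .
\]
Thus (C1) and (C2) hold with $K'$.

Pass to a subsequence that realizes $\limsup\Lambda_V^{\rm st}$ and along which $(m_V,\Lambda_V)$ has a macroscopic limit $(m,\Lambda_\infty)$. Since $\E m_V=\pi_V$, we have $\E m=\mu$, so $\mu$ is invariant. It is supported in $K$ by (S2). Moreover,
\[
0\le\Lambda_V\le\frac d{T_V}\int_0^{T_V}\|DF(X_t)\|\,dt\le\frac C{T_V}\int_0^{T_V}\bigl(1+|X_t|^{p-1}\bigr)\,dt ,
\]
so the variables $\Lambda_V$ are uniformly integrable by (S1). By \eqref{eq:kingman} and Theorem~\ref{thm:main},
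\[
\lim\Lambda_V^{\rm st}\le\lim\E\Lambda_V=\E\Lambda_\infty\le\E h^*(m)=h^*(\mu).
\]
If $d\le3$, the proof of Theorem~\ref{thm:three} shows that $h^*=h\one_{\SRB}$, and the remaining assertions follow. \qed

\section{Conclusions and discussion}\label{sec:conclusion}
For a linear network, the growth of perturbations is read off from one matrix. For a nonlinear network, we have shown that the growth seen along a stochastic trajectory at large volume is limited by the entropy of the limiting measure, and that this entropy counts only in whole positive exponents. Molecular noise can therefore produce a positive exponent at finite volume or over times of order $\log V$. Within a compact set of positive states, it cannot sustain one in the limit over longer times unless the rate equation has positive entropy. With three species, a persistent positive exponent implies more: the rate equation has a physical SRB measure, and the limit charges such measures. The proof of Theorem~\ref{thm:main} uses only that the rates are smooth and positive near $K$ and converge at order $1/V$, so it also applies to other density-dependent Markov chains.

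The results have three limitations. First, they give an upper bound. We do not prove that the stochastic exponent stays positive for non-hyperbolic systems such as the Willamowski-R\"ossler network, or that the existence of an SRB measure forces the noise to select it. Second, the conclusion of Theorem~\ref{thm:three} holds in rank three and fails in rank five, and we do not know whether it holds in rank four. Third, trajectories that approach the boundary of the orthant are excluded. There some reactions become rare, the Gaussian approximation fails, and the boundary structure studied in \cite{WKJ} for linear networks would have to enter the analysis.

\end{document}
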